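\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the one- and two-component Liouville theorems\\
for the stationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Luo proved that a smooth stationary Navier--Stokes flow in $\R^3$
with finite Dirichlet integral, vanishing at infinity, is zero if
$(u_1,u_2)\in L^{4,\infty}$ or if $u_3\in L^{3/2,\infty}$. We give a short
common proof of both theorems that uses no Lorentz space theory. In each case
one explicit test field shows that the integral of $|p|$ over any ball of
radius $R\ge1$ is $O(R^{3/2})$. This bound forces the energy flux at infinity
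to vanish. The proof works under weaker hypotheses: a Morrey bound on
$(u_1,u_2)$, or $u_3\in L^2$.
\end{abstract}

\section{Introduction}

A \emph{$D$-solution} is a smooth pair $(u,p)$ on $\R^3$ such that
\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \Div u=0,\qquad
\nabla u\in L^2,\qquad \lim_{|x|\to\infty}u(x)=0 .
\end{equation}
Whether every $D$-solution has $u=0$ is a well-known open problem.
Galdi \cite[Theorem X.9.5]{Galdi} proved this when $u\in L^{9/2}$. Later
criteria include a logarithmic improvement by Chae and Wolf \cite{CW}, the
Morrey and Besov conditions of Chamorro, Jarr\'in and Lemari\'e-Rieusset
\cite{CJL}, a condition on the radial velocity by Vergara-Hermosilla
\cite{VH}, and the vorticity conditions of Wu \cite{Wu} and Llerena \cite{Ll}.

For unweighted conditions on only one or two Cartesian components, the best
result we know is the following, and we know of no proof other than the
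original one. Write $u_h=(u_1,u_2,0)$ and $x_h=(x_1,x_2,0)$. Recall that
$f\in L^{s,\infty}$ means that $|\{|f|>t\}|\le Kt^{-s}$ for some $K$ and all
$t>0$.

\begin{theoremA}[Liu and Luo {\cite[Theorems 1.1 and 1.2]{LL}}]
Let $(u,p)$ be a $D$-solution. If $u_h\in L^{4,\infty}(\R^3)$, or if
$u_3\in L^{3/2,\infty}(\R^3)$, then $u=0$ and $p$ is constant.
\end{theoremA}

We prove a stronger statement.

\begin{theorem}\label{main}
Let $(u,p)$ be a $D$-solution that satisfies one of the following conditions.
\begin{itemize}
\item[\rm(a)] There is $M$ such that
$\int_{B_R(y)}|u_h|^2\le MR^{3/2}$ for all $y\in\R^3$ and $R\ge1$.
\item[\rm(b)] $u_3\in L^2(\R^3)$.
\end{itemize}
Then $u=0$ and $p$ is constant.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{main} implies Theorem A]
If $u_h\in L^{4,\infty}$, then (a) holds, because for every ball $B$
\[
\int_B|u_h|^2\le\int_0^\infty 2t\min\{|B|,Kt^{-4}\}\,dt=2(K|B|)^{1/2}.
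\]
If $u_3\in L^{3/2,\infty}$, then (b) holds, because $u$ is bounded and
$\int u_3^2\le\int_0^{\|u\|_\infty}2Kt^{-1/2}\,dt<\infty$.
\end{proof}

\paragraph{What is new.}
The two parts of Theorem A have separate proofs in \cite{LL}. The
two-component proof rewrites the pressure equation and applies H\"older,
singular integral and potential estimates in Lorentz spaces. It then needs a
cylindrical Hardy inequality in $L^{4/3,2}$, a logarithmic bound for local
$L^{4,2}$ norms, and a selection of dyadic annuli to remove the logarithm.
The one-component proof shows that $p\in L^1$. It uses a special weight,
$L^{3,1}$--$L^{3/2,\infty}$ duality, an absorption argument and three ordered
limits.

We replace both arguments by one intermediate estimate for the normalized
pressure,
\[
\int_{B_R(y)}|p|\le CR^{3/2}\qquad(y\in\R^3,\ R\ge1).
\]
In case (a) it follows by testing the equation with $x_h/(R^2+|x|^2)$ and
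completing a square. In case (b) it follows from one compactly supported test
field and H\"older's inequality. Comparing $p$ with its local averages then
shows that the energy flux through large spherical shells tends to zero.

The weaker hypotheses come at no extra cost. For example, (b) lowers the
sufficient decay rate $u_3=O(|x|^{-2})$ of \cite{LL} to
$u_3=O(|x|^{-3/2-\varepsilon})$.

\paragraph{Sources of ideas.}
The maximum principle for the head pressure is classical; see \cite{GW,CW}.
From \cite{LL} we take its use in the form $-p\ge|u|^2/2$, and the idea of
testing the third equation with a bounded function increasing in $x_3$, cut
off on an elongated set. Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} obtained
Morrey bounds in higher dimensions from a one-sided bound on the head pressure
by using radial weights. Our field in case (a) is the horizontal part of a
radial field of that kind. Splitting a function into a local average and a
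remainder is the usual route to improved Sobolev inequalities \cite{Le}, and
such inequalities were applied to the Liouville problem in \cite{CJL}.

\paragraph{Notation.}
Repeated indices are summed, and integrals without a domain are over $\R^3$.
We write $\|\cdot\|_s$ for the $L^s(\R^3)$ norm, $B_R=B_R(0)$, and
$A_R=B_{2R}\setminus B_R$. Fix $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$
and $\phi=1$ on $B_1$, and put $\phi_R(x)=\phi(x/R)$. Constants $C$ depend only
on $\phi$, on $M$, and on global Lebesgue norms of the solution. In particular,
they do not change when the solution is translated.

\section{Classical facts}

This section contains only standard properties of all $D$-solutions, with
proofs for completeness. We use the Sobolev inequality
$\|f\|_6\le C\|\nabla f\|_2$ for compactly supported $f$. We also use the
Calder\'on--Zygmund theorem \cite[Chapters II--III]{Stein}: the Fourier
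multipliers $\partial_i\partial_j(-\Delta)^{-1}$ are bounded on $L^s(\R^3)$
for $1<s<\infty$.

Let $Q=p+|u|^2/2$ be the head pressure. The scalar product of \eqref{NS} with
$u$ gives
\begin{equation}\label{energy}
|\nabla u|^2=\tfrac12\Delta|u|^2-u\cdot\nabla Q .
\end{equation}

\begin{lemma}\label{classical}
Let $(u,p)$ be a $D$-solution. After a constant is added to $p$, the function
$q=-p$ and the velocity satisfy
\[
u\in L^6\cap L^\infty,\qquad q\in L^3,\qquad \nabla q\in L^{3/2},\qquad
|u|^2\le2q .
\]
\end{lemma}

\begin{proof}
Clearly $u$ is bounded. Applying the Sobolev inequality to
$(|u|-\varepsilon)_+$ and letting $\varepsilon\to0$ gives $u\in L^6$. Hence
$u_iu_j\in L^3$ and $\nabla(u_iu_j)\in L^{3/2}$. So
$P=\partial_i\partial_j(-\Delta)^{-1}(u_iu_j)$ satisfies $P\in L^3$ and
$\nabla P\in L^{3/2}$. The divergence of \eqref{NS} gives $\Delta p=\Delta P$.
Thus
\[
\nabla(p-P)=\Delta u-(u\cdot\nabla)u-\nabla P
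\]
is harmonic. It equals its convolution with a radial mollifier, which lies in
$L^6$ by Young's inequality. It is therefore zero, and we may take $p=P$.

It remains to show that $Q\le0$. By \eqref{energy} and
$\Delta p=-\partial_iu_j\,\partial_ju_i$,
\[
\Delta Q-u\cdot\nabla Q=|\nabla u|^2-\partial_iu_j\,\partial_ju_i\ge0 .
\]
So $F=(Q_+)^3\in C^2\cap L^1$ satisfies
$\Delta F-u\cdot\nabla F\ge6Q_+|\nabla Q|^2$. For $R\ge1$ this gives
\[
6\int\phi_R\,Q_+|\nabla Q|^2\le\int F\,(\Delta\phi_R+u\cdot\nabla\phi_R)
\le C/R .
\]
Letting $R\to\infty$, we find $\nabla F=0$. Since $F\in L^1$, we get $F=0$.
\end{proof}

From now on $p$ is normalized as in Lemma \ref{classical}. For a vector field
$X$, put
\[
S(X)=q\Div X-u_iu_j\,\partial_jX_i .
\]
Multiplying \eqref{NS} by $X$ and integrating by parts gives
\begin{equation}\label{weak}
\int S(X)=\int u\cdot\Delta X\qquad\text{for all }X\in C_c^\infty(\R^3;\R^3).
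\end{equation}

\section{Proof of Theorem \ref{main}}

Steps 1 and 2 show that each of (a) and (b) implies
\begin{equation}\label{growth}
\int_{B_R(y)}q\le CR^{3/2}\qquad\text{for all }y\in\R^3\text{ and }R\ge1 .
\end{equation}
The equations and both hypotheses are translation invariant, so in these two
steps we may take $y=0$. Step 3 shows that \eqref{growth} implies $u=0$.

\subsection*{Step 1. Condition (a) implies \eqref{growth}}

Let $\sigma=R^2+|x|^2$ and $X=x_h/\sigma$, and write $m=u_h\cdot x_h$. Then
\[
\Div X=\frac{2(R^2+x_3^2)}{\sigma^2},\qquad
u_iu_j\,\partial_jX_i=\frac{|u_h|^2}{\sigma}-\frac{2m(m+u_3x_3)}{\sigma^2}.
\]
Completing the square and using $u_3^2\le2q$, we obtain
\begin{equation}\label{square}
S(X)+\frac{|u_h|^2}{\sigma}
=\frac{2R^2q+2\bigl(m+\frac12u_3x_3\bigr)^2+\bigl(2q-\frac12u_3^2\bigr)x_3^2}
{\sigma^2}
\ \ge\ \frac{q}{2R^2}\,\ind_{B_R}.
\end{equation}
Let $L\ge R$. For $k=0,1,2$ we have $|\nabla^kX|\le C\sigma^{-(k+1)/2}$. We
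also have $|\nabla^k\phi_L|\le C\sigma^{-k/2}$, because $\sigma\le5L^2$ on
$B_{2L}$. Hence $|\Delta(\phi_LX)|\le C\sigma^{-3/2}$. Moreover, since
$|u|^2\le2q$,
\[
|S(\phi_LX)-\phi_LS(X)|\le(q+|u|^2)\,|X|\,|\nabla\phi_L|
\le CL^{-2}q\,\ind_{A_L}.
\]
Multiply \eqref{square} by $\phi_L$, integrate, and apply \eqref{weak} to
$\phi_LX$. This gives
\[
\frac1{2R^2}\int_{B_R}q
\le\int\frac{|u_h|^2}{\sigma}+C\int\frac{|u|}{\sigma^{3/2}}
+\frac{C}{L^2}\int_{A_L}q .
\]
By (a), the first term on the right is at most
\[
\sum_{k\ge0}\frac{4}{(2^kR)^2}\int_{B_{2^kR}}|u_h|^2\le CR^{-1/2}.
\]
By H\"older's inequality, the second is at most
$C\|u\|_6\|\sigma^{-3/2}\|_{6/5}\le CR^{-1/2}$. The third is at most
$C\|q\|_{L^3(A_L)}$, which tends to zero as $L\to\infty$. This proves
\eqref{growth}.

\subsection*{Step 2. Condition (b) implies \eqref{growth}}

Let
\[
\psi(x)=\arctan\Bigl(\frac{x_3}{R}\Bigr)\,
\phi\Bigl(\frac{x_1}{R},\frac{x_2}{R},\frac{x_3}{R^{5/2}}\Bigr).
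\]
This function is supported in an ellipsoid $E$ of volume $CR^{9/2}$. Since
$R\ge1$, its second factor equals $1$ on $B_R$, and
\[
\partial_3\psi\ge\frac1{2R}\,\ind_{B_R}-CR^{-5/2}\,\ind_E,\qquad
|\nabla\psi|\le CR^{-1},\qquad|\Delta\psi|\le CR^{-2}.
\]
For $X=(0,0,\psi)$, identity \eqref{weak} reads
$\int q\,\partial_3\psi=\int u_3\,(u\cdot\nabla\psi+\Delta\psi)$. By H\"older's
inequality,
\begin{align*}
\frac1{2R}\int_{B_R}q
&\le CR^{-5/2}\|q\|_3|E|^{2/3}+CR^{-1}\|u_3\|_2\|u\|_6|E|^{1/3}
+CR^{-2}\|u_3\|_2|E|^{1/2}\\
&\le C\bigl(R^{1/2}+R^{1/2}+R^{1/4}\bigr).
\end{align*}
This proves \eqref{growth}.

\subsection*{Step 3. The bound \eqref{growth} implies $u=0$}

Since $|u|^2\le2q$, we have $|Q|\le q$ and $|Qu|\le\sqrt2\,q^{3/2}$.
Multiplying \eqref{energy} by $\phi_R$ and integrating by parts gives
\begin{equation}\label{flux}
\int_{B_R}|\nabla u|^2
\le\int\Bigl(\tfrac12|u|^2\Delta\phi_R+Q\,u\cdot\nabla\phi_R\Bigr)
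\le\frac{C}{R^2}\int_{B_{2R}}q+\frac CR\int_{A_R}q^{3/2}.
\end{equation}
By \eqref{growth}, the first term on the right tends to zero as $R\to\infty$.
We show that the second does too.

Fix $\lambda\ge1$ and put $r=\lambda R^{2/3}$, with $R$ so large that
$1\le r\le R/2$. Let $q_r(x)$ be the average of $q$ over $B_r(x)$. By
\eqref{growth} and Fubini's theorem,
\[
0\le q_r\le Cr^{-3/2},\qquad \int_{A_R}q_r\le\int_{B_{3R}}q\le CR^{3/2}.
\]
Therefore
\begin{equation}\label{low}
\int_{A_R}q_r^{3/2}\le Cr^{-3/4}R^{3/2}=C\lambda^{-3/4}R .
\end{equation}
For $z\in B_r$ we have $|q(x+z)-q(x)|\le r\int_0^1|\nabla q(x+tz)|\,dt$.
Averaging over $z$ and using Jensen's inequality and Fubini's theorem, we get
\begin{equation}\label{high}
\int_{A_R}|q-q_r|^{3/2}\le r^{3/2}\int_{|x|\ge R/2}|\nabla q|^{3/2}
=\lambda^{3/2}R\int_{|x|\ge R/2}|\nabla q|^{3/2}.
\end{equation}
The last integral tends to zero as $R\to\infty$, because
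$\nabla q\in L^{3/2}$. So \eqref{low} and \eqref{high} give
\[
\limsup_{R\to\infty}\frac1R\int_{A_R}q^{3/2}\le C\lambda^{-3/4},
\]
with $C$ independent of $\lambda$. As $\lambda$ is arbitrary, this upper limit
is zero, and \eqref{flux} yields $\nabla u=0$. Since $u$ vanishes at infinity,
$u=0$. Then \eqref{NS} gives $\nabla p=0$. \qed

\begin{thebibliography}{99}

\bibitem{CW} D. Chae and J. Wolf,
On Liouville type theorems for the steady Navier--Stokes equations in $\R^3$,
\emph{J. Differential Equations} 261 (2016), 5541--5560.

\bibitem{CJL} D. Chamorro, O. Jarr\'in and P.-G. Lemari\'e-Rieusset,
Some Liouville theorems for stationary Navier--Stokes equations in Lebesgue
and Morrey spaces,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021), 689--710.

\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka,
On the regularity of the stationary Navier--Stokes equations,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 21 (1994), 63--95.

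\bibitem{Galdi} G. P. Galdi,
\emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GW} D. Gilbarg and H. F. Weinberger,
Asymptotic properties of steady plane solutions of the Navier--Stokes
equations with bounded Dirichlet integral,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 5 (1978), 381--404.

\bibitem{Le} M. Ledoux,
On improved Sobolev embedding theorems,
\emph{Math. Res. Lett.} 10 (2003), 659--669.

\bibitem{LL} C. Liu and W. Luo,
Liouville theorems for the stationary Navier--Stokes equations under partial
component conditions, arXiv:2610.34780 (2026).

\bibitem{Ll} D. Llerena,
Euler--Reynolds limits and Liouville criteria for stationary Navier--Stokes
solutions in $\R^3$, arXiv:2612.14116 (2026).

\bibitem{Stein} E. M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
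Princeton University Press, 1970.

\bibitem{VH} G. Vergara-Hermosilla,
Liouville theorems for stationary Navier--Stokes equations via the radial
velocity component, arXiv:2605.05647 (2026).

\bibitem{Wu} W. Wu,
Beyond the $L^{9/5}$ vorticity criterion in the stationary Navier--Stokes
Liouville problem, arXiv:2608.22471 (2026).

\end{thebibliography}
\end{document}
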